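# Optimal Estimation for Inverse Optimal Transport from a Single Matching

Claude

*Autonomous unpublished manuscript*

**Abstract.** Two independent samples of size $n$ in $\mathbb R^d$, $d\ge2$, are matched so as to maximize a total surplus, and the surplus is to be estimated from the matched couples. We show that a linear program recovers any invertible bilinear surplus, up to scale, with error $O_{\mathbb P}(1/n)$. This holds for arbitrary continuous densities, including cases in which the population transport plan does not identify the surplus at all. For Gaussian samples we prove that no estimator has a better rate when $d\ge3$, and that at most a factor $(\log n)^{3/2}$ can be gained when $d=2$. If $k=o(n)$ couples are corrupted arbitrarily, the error is $O_{\mathbb P}((k+1)/n)$. For smooth nonlinear surplus families satisfying a conformal identifiability condition, one linearized program turns any $\sqrt n$-consistent initial estimator into an $n$-consistent one.

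*Keywords:* Affinity matrix; Assignment problem; Cyclical monotonicity; Inverse optimal transport; Nonregular estimation.

## 1 Introduction

Optimal assignment is the basic model for markets in which agents form couples and share a joint surplus (Shapley and Shubik, 1971). It is used to study marriage (Becker, 1973; Choo and Siow, 2006), relations between firms (Fox, 2018), migration (Stuart and Wolfram, 2020) and recommendation (Li et al., 2019). In these applications one observes who is matched with whom, but not the surplus. Recovering the surplus from the matches is the *inverse optimal transport* problem. The standard specification for vector characteristics is the bilinear surplus $x^{\mathrm T}Ay$, where $A$ is called the *affinity matrix* (Dupuy and Galichon, 2014).

The available statistical theory mostly concerns a continuum of agents with random taste shocks, or equivalently regularized transport, from which couples are sampled independently. There the surplus can be estimated at the rate $n^{-1/2}$ (Dupuy and Galichon, 2014; Galichon and Salanié, 2022), and sparse versions have been analyzed by Carlier et al. (2023) and Andrade et al. (2024). Fox (2010, 2018) introduced a maximum score estimator based on exchanges of partners between two couples. González-Sanz et al. (2024) study identification of unregularized costs from optimal values.

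These results do not cover the classical assignment model, in which one finite market is matched optimally without shocks. Can the surplus be estimated from that single matching, and at what rate? The continuum limit suggests that it cannot be estimated at all. For Gaussian characteristics, a family of normalized affinity matrices of dimension $d(d+1)/2-1$ shares the same population plan. We are not aware of an earlier consistency result in this setting.

We prove that the finite matching determines every invertible affinity matrix to accuracy $1/n$. For Gaussian characteristics and $d\ge3$ we prove a matching lower bound at every such matrix. The information comes from pairs of couples at distance about $n^{-1/d}$ that are almost indifferent to exchanging partners. These near-ties disappear from the population plan.

Rates of order $1/n$ and linear programming estimators are familiar in models whose support depends on the parameter (Ibragimov and Has'minskii, 1981; Smith, 1994). The difficulty here is that all the observations are coupled through one global optimization. We handle this with an exact formula for inserting one couple, of the type used for Gibbs point processes (Nguyen and Zessin, 1979). We also resample one input with the others held fixed, as in the probabilistic analysis of discrete optimization (Beier and Vöcking, 2006). For nonlinear families we adapt Le Cam's one-step method (van der Vaart, 1998, Section 5.7), replacing the Newton update by a linear program.

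Section 2 describes the model and the insertion formula. Section 3 presents the estimator and its rate. Section 4 specializes to the affinity matrix and gives the lower bound. Section 5 discusses what remains open, and the proofs are in the appendices.

**Notations:** We write $\|\cdot\|$ for the Euclidean and spectral norms. The relation $a\lesssim b$ means $a\le Cb$ with $C$ independent of $n$, and $a\asymp b$ means $a\lesssim b\lesssim a$. Constants may depend on the model. The subdifferential of a convex function $u$ is $\partial u$.

## 2 Preliminaries

### 2.1 Background on optimal matchings

Let $d\ge2$ and let $\mathcal X,\mathcal Y\subset\mathbb R^d$ be open and convex. Let $P$ and $Q$ be distributions with continuous densities $f$ on $\mathcal X$ and $g$ on $\mathcal Y$. Let $\Theta\subset\mathbb R^p$ be open and convex, and let $\Phi_\theta\in C^2(\mathcal X\times\mathcal Y)$ for $\theta\in\Theta$. The true surplus is $\Phi=\Phi_{\theta_0}$.

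Draw $X_1,\dots,X_n\sim P$ and $Y_1,\dots,Y_n\sim Q$, all independent, and let the permutation $\sigma$ maximize $\sum_i\Phi(X_i,Y_{\sigma(i)})$. The data are the *couples* $Z_i=(X_i,Y_{\sigma(i)})$, and we write $Z=(Z_1,\dots,Z_n)$.

The *slack* of a cycle of couples $(x_1,y_1),\dots,(x_m,y_m)$ is
$$\sum_{t=1}^m\{\Phi(x_t,y_t)-\Phi(x_t,y_{t+1})\},\qquad y_{m+1}=y_1 .$$
A set of couples is *cyclically monotone* if all its cycles have nonnegative slack. A matching is optimal exactly when its couples are cyclically monotone. A *population plan* is a coupling of $P$ and $Q$ with cyclically monotone support.

**Assumption 1.** There is $L\ge1$ such that $\|\nabla^2\Phi\|\le L$ and, for all $x,x',y,y'$,
$$\|\nabla_x\Phi(x,y)-\nabla_x\Phi(x,y')\|\ge\frac{\|y-y'\|}{L},\qquad \|\nabla_y\Phi(x,y)-\nabla_y\Phi(x',y)\|\ge\frac{\|x-x'\|}{L}.$$

Let $H_\theta(z)=\nabla_x\nabla_y^{\mathrm T}\Phi_\theta(x,y)$ be the matrix of mixed derivatives at $z=(x,y)$.

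**Assumption 2.** The map $\theta\mapsto H_\theta(z)$ is differentiable. Its derivative $\dot H_\theta(z)[v]$ in the direction $v$ is continuous in $(\theta,z)$, and for some $\Lambda\ge0$,
$$\|\dot H_\theta(z)[v]-\dot H_{\theta'}(z)[v]\|\le\Lambda\|\theta-\theta'\|\,\|v\|.$$

Families that are affine in $\theta$ satisfy Assumption 2 with $\Lambda=0$.

### 2.2 Motivation: Adding a single couple

The following example shows why the population plan is not enough. Closed forms for its regularized counterpart are given by Bojilov and Galichon (2016).

**Example** (Gaussian characteristics). Let $P,Q$ be nondegenerate Gaussians and $\Phi(x,y)=x^{\mathrm T}A_0y$ with $A_0$ invertible. Centering $x$ and $y$ does not affect the matching. Whitening both and taking a singular value decomposition gives linear coordinates in which $A_0=I$ and $P=Q=\mathrm N(0,\Sigma)$. For any symmetric positive definite $B$,
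$$2x^{\mathrm T}By=x^{\mathrm T}Bx+y^{\mathrm T}By-(x-y)^{\mathrm T}B(x-y).$$
Hence the optimal coupling is $y=x$ for every such $B$. Independent couples drawn from this coupling cannot distinguish these matrices.

The couples of a finite market are not independent, but their law is explicit. Put $\mu=P\otimes Q$, and let $\mathcal R(Z)$ be the set of $z$ for which $Z\cup\{z\}$ is cyclically monotone.

**Theorem 1.** *Under Assumption 1, $\sigma$ is almost surely unique, and $Z$ has density $n!\,\mathbf 1\{Z\text{ is cyclically monotone}\}$ with respect to $\mu^{\otimes n}$. Let $Z^+$ denote the couples in a market of size $n+1$. For every measurable $F(z,Z)\ge0$ that is symmetric in the entries of $Z$,*
$$\mathbb E\sum_{i=1}^{n+1}F(Z_i^+,Z^+_{-i})=(n+1)^2\,\mathbb E\int_{\mathcal R(Z)}F(z,Z)\,\mu(\mathrm dz).\tag{2.1}$$

By (2.1), a local pattern is likely to be present whenever there is enough room to create it by adding one couple. We will apply this to near-ties.

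## 3 Estimation via a Linear Program

For couples $z=(x,y)$ and $z'=(x',y')$, the loss from exchanging partners and the normalized *margin* are
$$D_\theta(z,z')=\Phi_\theta(x,y)+\Phi_\theta(x',y')-\Phi_\theta(x,y')-\Phi_\theta(x',y),\qquad \Gamma_\theta(z,z')=\frac{D_\theta(z,z')}{\|x-x'\|\,\|y-y'\|}.$$
With $\xi=x'-x$ and $\eta=y'-y$,
$$D_\theta(z,z')=\int_0^1\!\!\int_0^1\xi^{\mathrm T}H_\theta(x+s\xi,\,y+t\eta)\,\eta\;\mathrm ds\,\mathrm dt.\tag{3.1}$$
In particular, the gradient $\nabla\Gamma_\theta$ with respect to $\theta$ is $\Lambda$-Lipschitz. Optimality of $\sigma$ gives $\Gamma_{\theta_0}(Z_i,Z_j)\ge0$ for all $i\neq j$. We linearize these inequalities.

> **Algorithm 1** (One-step linear program)
>
> **Input:** The couples $Z$ and an initial value $\tilde\theta\in\Theta$.
>
> **Step 1:** For $i<j$, form $\ell_{ij}(\theta)=\Gamma_{\tilde\theta}(Z_i,Z_j)+\langle\nabla\Gamma_{\tilde\theta}(Z_i,Z_j),\theta-\tilde\theta\rangle$.
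>
> **Step 2:** Minimize $t$ over $(\theta,t)\in\mathbb R^p\times[0,\infty)$ subject to $\ell_{ij}(\theta)\ge-t$ for all $i<j$.
>
> **Output:** The $\theta$-component $\hat\theta$ of any minimizer.

By (3.1), ties between nearby couples lie along the cone $\{(\xi,\eta):\xi^{\mathrm T}H_{\theta_0}\eta=0\}$. This is the null cone of the pseudo-Riemannian metric of Kim and McCann (2010). It determines $H_{\theta_0}$ up to a scalar, which leads to the following condition.

**Definition 1** (Conformal identifiability). *The model is conformally identifiable at $\theta_0$ if, for every population plan $\pi$ and every $v\ne0$,*
$$\pi\{z:\dot H_{\theta_0}(z)[v]\text{ is not a scalar multiple of }H_{\theta_0}(z)\}>0.$$

Theorem 2 is the main technical result. It provides near-ties that obstruct every direction of the parameter space. Theorem 3 converts them into a rate.

**Theorem 2.** *Suppose that Assumptions 1 and 2 hold and the model is conformally identifiable at $\theta_0$. For every $\beta>0$ there are $\kappa,C>0$ with the following property. Let $k=k_n=o(n)$ be nonnegative integers. For large $n$, with probability at least $1-\beta$, every unit vector $v\in\mathbb R^p$ admits $k+1$ disjoint pairs $\{i,j\}$ such that $\|X_i-X_j\|\le n^{-1/d}$ and*
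$$0\le\Gamma_{\theta_0}(Z_i,Z_j)\le\frac{C(k+1)}n,\qquad\langle\nabla\Gamma_{\theta_0}(Z_i,Z_j),v\rangle\le-\kappa.\tag{3.2}$$

**Theorem 3.** *Under the conditions of Theorem 2, for every $\beta>0$ there are $c,C>0$ such that the following holds for large $n$ with probability at least $1-\beta$. For all $\tilde\theta\in\Theta$ with $\Lambda\|\tilde\theta-\theta_0\|\le c$, every output of Algorithm 1 satisfies*
$$\|\hat\theta-\theta_0\|\le C\Big(\frac1n+\Lambda\|\tilde\theta-\theta_0\|^2\Big).$$
*In particular, $\|\hat\theta-\theta_0\|=O_{\mathbb P}(1/n)$ if $\tilde\theta$ is $\sqrt n$-consistent. For affine families this holds with an arbitrary $\tilde\theta$.*

**Remark 1.** The bound is uniform in $\tilde\theta$, so the initial value may be computed from the same data. From a merely consistent initial estimator, $O(\log\log n)$ repetitions give the rate $1/n$.

**Remark 2.** The proof is unchanged if Algorithm 1 uses only the pairs with $\|X_i-X_j\|\le n^{-1/d}$. When $f$ is bounded, this leaves $O_{\mathbb P}(n)$ constraints.

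**Proof sketch for Theorem 2.** With all other points fixed, the partner of $X_1$ is read off from the gradient of a convex function. This gradient oscillates little on most small balls, while a change of partner typically makes it jump by an amount of order $n^{-1/d}$. So most points can move a distance $r\asymp n^{-1/d}$ without changing the matching. Next to such a couple, one can insert any new couple within distance $r$ that satisfies the single exchange inequality between the two. The insertions with margin at most $\tau$ that obstruct a given direction have total measure at least of order $n\cdot\tau r^{2d}\asymp\tau/n$. Formula (2.1) then bounds the probability of having no such near-tie by a multiple of $1/(n\tau)$, apart from an exceptional event. The details are in Appendix A.

## 4 Application to Estimating the Affinity Matrix

Let $\Phi_A(x,y)=x^{\mathrm T}Ay$. Positive multiples of $A$ give the same matching, so we normalize $A_{11}=1$; any other linear normalization works equally well. Assumption 1 holds when $A_0$ is invertible, and Assumption 2 holds with $\Lambda=0$. A nonzero matrix with vanishing $(1,1)$ entry is not a multiple of $A_0$. Hence conformal identifiability holds for all $P$ and $Q$.

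We also allow an adversary, who sees the data, to replace up to $k$ couples by arbitrary records. Let $\hat{\mathcal A}_k$ be the set of normalized matrices $A$ for which the records do not contain $k+1$ disjoint pairs with $D_A<0$.

**Theorem 4.** *Let $A_0$ be invertible and $k=o(n)$. Then $A_0\in\hat{\mathcal A}_k$, and*
$$\sup_{A\in\hat{\mathcal A}_k}\|A-A_0\|=O_{\mathbb P}\Big(\frac{k+1}n\Big).$$

**Remark 3.** The set $\hat{\mathcal A}_0$ consists of the outputs of Algorithm 1. It is also the set of maximizers of the matching maximum score criterion of Fox (2018), which is therefore $n$-consistent in this model. For general $k$, membership in $\hat{\mathcal A}_k$ is decided by a maximum matching computation and is constant on the faces of an arrangement of $\binom n2$ hyperplanes. A member can thus be found in polynomial time for fixed $d$.

The next result shows that the rate cannot be improved, even if $P$ and $Q$ are known. Put
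$$\epsilon_n=\begin{cases}n^{-1},&d\ge3,\\ n^{-1}(\log n)^{-3/2},&d=2.\end{cases}$$

**Theorem 5.** *Let $P,Q$ be nondegenerate Gaussians, let $A_0$ be invertible and normalized, and suppose there is no corruption. There are $c>0$ and normalized matrices $A_n$ with $\|A_n-A_0\|\asymp\epsilon_n$ such that, for large $n$,*
$$\inf_{\hat A}\ \max_{A\in\{A_0,A_n\}}\mathbb P_A\big(\|\hat A-A\|\ge c\,\epsilon_n\big)\ge\frac13,$$
*where the infimum is over all estimators.*

For Gaussian characteristics in dimension $d\ge3$, Theorems 4 and 5 identify the optimal rate as exactly $1/n$ at every invertible affinity matrix.

## 5 Discussion

A finite optimal matching can identify a surplus that its continuum limit does not, and it does so faster than the usual parametric rate. Three questions about the noiseless model remain. In the plane, our bounds differ by a factor $(\log n)^{3/2}$. The lower bound is proved only for Gaussian characteristics, along a direction that the population plan does not identify, so other directions might be estimable faster. For nonlinear families we assume that a consistent initial estimator is available.

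Our results tolerate corrupted records, but they do not cover taste shocks on every couple. Exchanges between neighbors involve surplus differences of order $n^{-2/d}$. It would be interesting to determine the optimal rate when the shocks are of this order or smaller.

## Appendix A: Proofs of Theorems 1–4

### A.1 Proof of Theorem 1

Fix distinct $Y_1,\dots,Y_n$ and two permutations that differ at $i$. By Assumption 1, the difference of their total surpluses has nonvanishing gradient in $X_i$, so it is zero on a null set. This proves uniqueness.

Summing over the $n!$ possible values of $\sigma$ and relabeling the $Y_j$ gives the density. By exchangeability, the left side of (2.1) equals
$$(n+1)\,(n+1)!\iint F(z,Z)\,\mathbf 1\{Z\cup\{z\}\text{ is cyclically monotone}\}\,\mu(\mathrm dz)\,\mu^{\otimes n}(\mathrm dZ).$$
Subsets of cyclically monotone sets are cyclically monotone, so this is the right side. ∎

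### A.2 Some technical lemmas

**Lemma A.1.** *Let $u$ be convex on $\mathcal X$ and let $K\subset\mathcal X\cap[-R,R]^d$ be compact. Let $0<\lambda\le1$ and $0<2\sqrt d\,\rho<\operatorname{dist}(K,\mathcal X^c)$. Let $E$ be the set of $x\in K$ for which there exist $x'$, $q\in\partial u(x)$ and $q'\in\partial u(x')$ with*
$$\|q\|\le R,\qquad\|x-x'\|\le\rho,\qquad\|q-q'\|\ge\lambda.$$
*Then $E$ has Lebesgue measure at most $C_{d,R}\,\rho/\lambda$.*

**Proof.** For $x\in E$, the function $w(\cdot)=u(\cdot)-u(x)-\langle q,\cdot-x\rangle$ is convex and nonnegative. With $e=(q'-q)/\|q'-q\|$ we have $w(x'+\rho e)\ge\rho\lambda$. The point $x'+\rho e$ lies in the convex hull of the points $x\pm te_m$, where $t=2\sqrt d\,\rho$ and $e_1,\dots,e_d$ are the coordinate vectors. So $w\ge\rho\lambda$ at one of these $2d$ points.

Consider those $x\in E$ for which this point is $x+te_m$; the other sign is symmetric. On the segment $[x,x+te_m]$, the subgradients of the restriction of $u$ cover the interval $[q_m,q_m+\lambda']\subset[-R,R+1]$, where $\lambda'=\lambda/(2\sqrt d)$. For points more than $t$ apart on the same line, these intervals have disjoint interiors. Each line parallel to $e_m$ therefore meets this part of $E$ in length at most $2t(2R+1)/\lambda'$. Fubini's theorem completes the proof. ∎

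Call a couple $(x_i,y_i)$ of a cyclically monotone configuration *$\rho$-flexible* if the closed balls of radius $\rho$ about $x_i$ and $y_i$ lie in $\mathcal X$ and $\mathcal Y$, and the configuration stays cyclically monotone when either $x_i$ alone or $y_i$ alone moves within its ball. Call the couple *$\rho$-regular* if, in addition, $\|y_i-y_j\|>2\rho$ for all $j\ne i$.

**Lemma A.2.** *For every $\beta>0$ there is $a\in(0,1]$ such that, for large $n$, the couple $Z_1$ is $an^{-1/d}$-regular with probability at least $1-\beta$.*

**Proof.** Choose compact $K_X\subset\mathcal X$ and $K_Y\subset\mathcal Y$ with $P(K_X)$ and $Q(K_Y)$ at least $1-\beta/8$. Put $s=bn^{-1/d}$ and $\rho=an^{-1/d}$, where $a\le b/(4L^2)$.

The $X_i$ are exchangeable, so $\sigma(1)$ is uniform and independent of $(Y_j)_j$. The probability that $Y_{\sigma(1)}$ lies in $K_Y$ and within $s$ of another $Y_j$ is therefore at most $Cb^d$ for large $n$. Fix $b$ so that this is at most $\beta/8$.

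Condition on all points except $X_1$. Let $c_j$ be the optimal surplus from matching $X_2,\dots,X_n$ with the $Y_l$, $l\ne j$. The function
$$u(x)=\max_j\{\Phi(x,Y_j)+c_j+L\|x\|^2/2\}$$
is a maximum of convex functions. If $j$ attains the maximum at $x$, then $\nabla_x\Phi(x,Y_j)+Lx\in\partial u(x)$. The index $\sigma(1)$ attains it at $X_1$, and $\sigma$ stays optimal when $X_1$ moves to any point where $\sigma(1)$ still attains it.

Suppose that $Z_1\in K_X\times K_Y$ and that no other $Y_j$ is within $s$ of $Y_{\sigma(1)}$. Suppose also that $\sigma$ ceases to be optimal when $X_1$ moves to some $x'$ with $\|x'-X_1\|\le\rho$. Then another index attains the maximum at $x'$. By Assumption 1, the corresponding subgradients $q$ at $X_1$ and $q'$ at $x'$ satisfy
$$\|q-q'\|\ge s/L-2L\rho\ge s/(2L).$$
Moreover, $\|q\|$ is bounded in terms of $K_X$ and $K_Y$. By Lemma A.1, $X_1$ lies in a subset of $K_X$ that is determined by the other points and has Lebesgue measure at most $Ca/b$. Since $f$ is bounded on $K_X$, this has probability at most $\beta/8$ for small $a$.

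The failure probabilities so far sum to at most $\beta/2$. The same argument, with the roles of the two samples exchanged, handles moves of the $y$-coordinate. ∎

**Lemma A.3.** *Let $z_i=(x_i,y_i)$ be a $\rho$-flexible couple of $Z$, and put $r=\rho/(2L^2)$. If $z=(x,y)$ satisfies $\|x-x_i\|\le r$, $\|y-y_i\|\le r$ and $D_{\theta_0}(z,z_i)\ge0$, then $z\in\mathcal R(Z)$.*

**Proof.** Consider a cycle of distinct couples of $Z$ in which $i$ has predecessor $j$ and successor $l$. Its slack depends on $x_i$ through $G_l(\cdot)=\Phi(\cdot,y_i)-\Phi(\cdot,y_l)$, and
$$\|y_i-y_l\|/L\le\|\nabla G_l\|\le L\|y_i-y_l\|.$$
For $0<\lambda<\|y_i-y_l\|/L$, the function $G_l+\lambda\|\cdot-x_i\|$ has no interior minimum on the ball of radius $\rho$ about $x_i$. So $G_l$ drops by at least $\rho\|y_i-y_l\|/L$ somewhere on that ball. By flexibility, the slack is at least this large. Arguing likewise with $y_i$ gives
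$$\text{slack}\ \ge\ \frac\rho L\max\{\|y_i-y_l\|,\|x_i-x_j\|\}.\tag{A.1}$$

Now take a cycle of distinct couples of $Z\cup\{z\}$ in which $z$ has predecessor $j$ and successor $l$. Either may equal $i$. Replace $z$ by $z_i$. The result is either one cycle through $i$, or two cycles through $i$, one leaving for $l$ and the other arriving from $j$. A trivial cycle has slack zero, and (A.1) holds for it as well. In both cases the total slack is at least
$$\frac{\rho}{2L}\big(\|y_i-y_l\|+\|x_i-x_j\|\big).$$
Restoring $z$ changes the slack by exactly
$$D_{\theta_0}(z,z_i)+\{G_l(x)-G_l(x_i)\}+\{\Phi(x_i,y)-\Phi(x_j,y)-\Phi(x_i,y_i)+\Phi(x_j,y_i)\}.$$
This is at least $-Lr(\|y_i-y_l\|+\|x_i-x_j\|)$. Since $Lr=\rho/(2L)$, the slack is nonnegative. ∎

### A.3 Proof of Theorem 2

Write $H,\dot H,D,\Gamma$ for the values at $\theta_0$. Assumption 1 gives $\|H\eta\|\ge\|\eta\|/L$. Define
$$\psi(z,v)=\max\{-\xi^{\mathrm T}\dot H(z)[v]\eta:\ \|\xi\|=\|\eta\|=1,\ \xi^{\mathrm T}H(z)\eta=0\}.$$
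This is the largest norm, over unit $\eta$, of the component of $\dot H[v]\eta$ orthogonal to $H\eta$. Hence $\psi$ is continuous and nonnegative. It vanishes only if every $\eta\ne0$ is an eigenvector of $H^{-1}\dot H[v]$, that is, only if $\dot H[v]$ is a multiple of $H$.

*Step 1: Many couples are sensitive to each direction.* Realize the samples as initial segments of two infinite sequences, and let $\pi_n$ be the empirical law of the couples. Almost surely its marginals converge weakly to $P$ and $Q$, so $(\pi_n)$ is tight. Every subsequential limit is a population plan, because cycle inequalities pass to limits of support points. Consider
$$\liminf_n\ \min_{\|v\|=1}\int\min\{\psi(z,v),1\}\,\pi_n(\mathrm dz).$$
Pass to a subsequence attaining this value along which $\pi_n$ and the minimizers both converge. Continuity of $\psi$ and Definition 1 then show that the value is almost surely positive.

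Hence there is $\alpha>0$ such that, for large $n$, with probability at least $1-\beta/4$, we have $\pi_n\{\psi(\cdot,v)\ge\alpha\}\ge3\alpha$ for all unit $v$. Choose a compact $K\subset\{f>0\}\times\{g>0\}$ such that $\pi_n(K^c)\le\alpha$ with probability tending to one. By Lemma A.2 and Markov's inequality, choose $\rho=an^{-1/d}$ so that at most $\alpha n$ couples fail to be $\rho$-regular, with probability at least $1-\beta/4$.

For large $n$ we obtain an event $\mathcal G$ of probability at least $1-3\beta/4$. On $\mathcal G$, for each unit $v$, at least $\alpha n$ couples are $\rho$-regular, lie in $K$, and satisfy $\psi(\cdot,v)\ge\alpha$.

*Step 2: Each such couple has room for a near-tie.* Put $r=\rho/(2L^2)$, and fix a unit $v$ and $\tau>0$. Call $\{z,z'\}$ a *witness* if one of the two lies in $K$ and
$$0<\|x-x'\|\le r,\quad 0<\|y-y'\|\le r,\quad 0\le\Gamma(z,z')\le\tau,\quad\langle\nabla\Gamma(z,z'),v\rangle\le-\alpha/2.$$
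We claim that there are constants $\tau_0,c_1>0$ such that, for large $n$, all $\tau\le\tau_0$ and all $z_0\in K$ with $\psi(z_0,v)\ge\alpha$,
$$\mu\{z:\{z,z_0\}\text{ is a witness}\}\ge c_1\tau/n^2.\tag{A.2}$$

Let $\xi_0,\eta_0$ attain $\psi(z_0,v)$, and put $e=H(z_0)\eta_0/\|H(z_0)\eta_0\|$. For a small constant $\omega$, consider $z=z_0+\frac r2(\xi,\eta)$ with
$$\xi=\xi_0+w+te,\qquad w\perp e,\quad\|w\|\le\omega^2,\quad|t|\le\omega,\quad\|\eta-\eta_0\|\le\omega^2 .$$
Then $\|\xi\|,\|\eta\|\in[1/2,2]$. By (3.1) and uniform continuity near $K$, we have $\langle\nabla\Gamma(z,z_0),v\rangle\le-\alpha/2$ for small $\omega$ and large $n$. For the same reason, uniformly in all the variables,
$$\bar D:=4r^{-2}D(z,z_0)=t\|H(z_0)\eta_0\|+O(\omega^2)+o(1).$$
So $\bar D<0$ at $t=-\omega$, and $\bar D\ge\omega/(2L)$ at $t=\omega$. Also $|\partial_t\bar D|\le L\|\eta\|\le2L$.

For $\tau\le\tau_0:=\omega/L$ and each $(w,\eta)$, the set of $t$ with $0\le\bar D\le\tau/4$ therefore has length at least $\tau/(8L)$. On this set $0\le\Gamma\le\tau$. Since $f$ and $g$ are bounded below near $K$ and $r^{2d}\asymp n^{-2}$, integration gives (A.2).

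*Step 3: Near-ties occur.* Let $N(Z)$ be the largest number of disjoint witnesses in $Z$. Apply (2.1) to
$$F(z,Z)=\mathbf 1\{N(Z)\le k,\ N(Z\cup\{z\})=N(Z)+1\}.$$
If $F(Z_i^+,Z_{-i}^+)=1$, then $N(Z^+)\le k+1$ and $i$ belongs to every largest family of disjoint witnesses in $Z^+$. The left side of (2.1) is thus at most $2(k+1)$.

On $\mathcal G\cap\{N(Z)\le k\}$, fix a largest family of disjoint witnesses. At least $\alpha n-2k\ge\alpha n/2$ of the couples from Step 1 are not used by it. Their sets in (A.2) are disjoint by regularity, and lie in $\mathcal R(Z)$ by Lemma A.3. On these sets $F=1$. Consequently
$$\mathbb P(\mathcal G,\ N(Z)\le k)\le\frac{4(k+1)}{\alpha c_1n\tau}.\tag{A.3}$$

Finally, $\|\nabla\Gamma\|$ is bounded on all witnesses by a constant $C_0$. Take a finite $\alpha/(4C_0)$-net of the unit sphere and set $\tau=C(k+1)/n$, which is at most $\tau_0$ for large $n$. For $C$ large, the sum of (A.3) over the net is at most $\beta/4$. A witness for a net point satisfies (3.2) with $\kappa=\alpha/4$ for all $v$ within $\alpha/(4C_0)$ of that point. ∎

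### A.4 Proofs of Theorems 3 and 4

**Proof of Theorem 3.** Work on the event of Theorem 2 with $k=0$. Put $\delta=\|\tilde\theta-\theta_0\|$ and assume $\Lambda\delta\le\kappa/2$. Taylor's theorem gives
$$|\ell_{ij}(\theta_0)-\Gamma_{\theta_0}(Z_i,Z_j)|\le\Lambda\delta^2/2.$$
So the optimal value of the program is at most $\Lambda\delta^2/2$. Write $\hat\theta=\theta_0+\varepsilon v$ with $\varepsilon\ge0$ and $\|v\|=1$, and take a pair satisfying (3.2). Then
$$-\frac{\Lambda\delta^2}2\le\ell_{ij}(\hat\theta)=\ell_{ij}(\theta_0)+\varepsilon\langle\nabla\Gamma_{\tilde\theta}(Z_i,Z_j),v\rangle\le\frac Cn+\frac{\Lambda\delta^2}2-\frac{\kappa\varepsilon}2 .$$
Rearranging proves the bound. ∎

**Proof of Theorem 4.** Every pair of records with $D_{A_0}<0$ contains a corrupted record, so $A_0\in\hat{\mathcal A}_k$. Apply Theorem 2 with $2k$ in place of $k$. If $A=A_0+\varepsilon v$ with $v$ a unit parameter vector and $\varepsilon>C(2k+1)/(\kappa n)$, then $2k+1$ disjoint pairs of true couples have $D_A<0$. At least $k+1$ of these pairs are uncorrupted, so $A\notin\hat{\mathcal A}_k$. ∎

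## Appendix B: Proof of Theorem 5

Use the coordinates of the Example, so that $A_0=I$ and $P=Q=\mathrm N(0,\Sigma)$, with density $\gamma$. Put
$$h=n^{-1/d},\qquad V_i=Y_{\sigma(i)}-X_i,\qquad W^2=\mathbb E\|V_1\|^2 .$$
We use one external estimate. The expected squared 2-Wasserstein distance between a standard Gaussian and the empirical measure of $n$ independent draws from it is $O(n^{-2/d})$ for $d\ge3$ (Ledoux and Zhu, 2021) and $O((\log n)^2/n)$ for $d=2$ (Ledoux, 2019). The matching $\sigma$ minimizes $\sum_i\|V_i\|^2$. A linear change of variables and the triangle inequality therefore give
$$(1+W/h)^{3/2}\lesssim1/(n\epsilon_n).\tag{B.1}$$
Both $X_1$ and $Y_{\sigma(1)}$ have law $\gamma$, so all moments of $V_1$ are bounded.

### B.1 A technical lemma on cell boundaries

Fix all points except $X_1$, and let $c_j$ be as in Lemma A.2. Let $\mathcal C_j$ be the convex polyhedron on which $j$ maximizes $\langle x,Y_j\rangle+c_j$, and discard the cells with empty interior. Write $v_j(x)=Y_j-x$. For a facet $F=\mathcal C_j\cap\mathcal C_l$ of dimension $d-1$, put
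$$\delta_F=\|Y_l-Y_j\|,\qquad\nu_F=(Y_l-Y_j)/\delta_F,\qquad w_F=\|v_j\|+\|v_l\|\ \ge\ \delta_F .$$
The vector $\nu_F$ is the outer normal of $\mathcal C_j$. Let $S=\sum_F\int_Fw_F\gamma$, where the integrals are with respect to surface measure.

**Lemma B.1.** $\mathbb E S\lesssim(1+W/h)^{3/2}$.

**Proof.** For locally Lipschitz vector fields $U_j$ whose values and derivatives grow polynomially, the divergence theorem gives
$$\sum_F\int_F\langle U_l-U_j,\nu_F\rangle\gamma=\sum_j\int_{\mathcal C_j}\big(\langle U_j,\Sigma^{-1}x\rangle-\operatorname{div}U_j\big)\gamma\,\mathrm dx.\tag{B.2}$$
Let $\lambda$ be the measure with density $\delta_F\gamma$ on each facet $F$.

First take $U_j=\|v_j\|^qv_j$ with $q\in\{0,3/2\}$. Then $\operatorname{div}U_j=-(d+q)\|v_j\|^q$. Since $v_l-v_j=\delta_F\nu_F$, we also have
$$\langle U_l-U_j,\nu_F\rangle\ge\tfrac12(\|v_j\|^q+\|v_l\|^q)\,\delta_F .$$
By (B.2) and Hölder's inequality,
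$$\mathbb E\int w_F^q\,\mathrm d\lambda\lesssim\mathbb E\big[\|V_1\|^q(1+\|V_1\|\|X_1\|)\big]\lesssim W^q .$$
Combining the two values of $q$ gives
$$\mathbb E\int(1+w_F/h)^{3/2}\,\mathrm d\lambda\lesssim(1+W/h)^{3/2}.\tag{B.3}$$

It remains to remove the factor $\delta_F$, which may be much smaller than $h$. Let $M_j$ be the number of $Y_m$ within $h$ of $Y_j$, including $Y_j$ itself, and put $M_F=M_j+M_l$. Each $M_j$, and also $M_{\sigma(1)}$, is stochastically dominated by $1+\mathrm{Bin}(n,C/n)$, so all their moments are bounded. Define
$$\chi(y)=\Big(1-\frac{\|y\|}h\Big)_+\frac y{\|y\|},\qquad\chi(0)=0,\qquad\zeta_j=\sum_m\chi(Y_j-Y_m).$$
Then $\|\zeta_j\|\le M_j$. The map $\chi(y)+y/h$ is monotone, being a subgradient of the convex radial function with radial derivative $\max\{1,\|y\|/h\}$.

Expand $\langle\zeta_l-\zeta_j,\nu_F\rangle$ as a sum over $m$. By monotonicity each term is at least $-\delta_F/h$. The terms $m=j$ and $m=l$ are each at least $1-\delta_F/h$. At most $M_F$ indices contribute, including these two. Thus
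$$\langle\zeta_l-\zeta_j,\nu_F\rangle\ge2-M_F\delta_F/h.$$
For $U_j=\|v_j\|\zeta_j$ it follows that
$$\langle U_l-U_j,\nu_F\rangle=\frac{w_F}2\langle\zeta_l-\zeta_j,\nu_F\rangle+\frac{\|v_l\|-\|v_j\|}2\langle\zeta_l+\zeta_j,\nu_F\rangle\ge w_F-M_F\delta_F\Big(1+\frac{w_F}h\Big).$$
For these fields, the expectation of the right side of (B.2) is at most a constant times $\mathbb E[M_{\sigma(1)}(1+\|V_1\|\|X_1\|)]\lesssim1$. Hence
$$\mathbb ES\lesssim1+\mathbb E\int M_F(1+w_F/h)\,\mathrm d\lambda .$$

The region where $M_F^2\le1+w_F/h$ is controlled by (B.3). On the remaining region, label the two cells so that $M_j\ge M_l$. There $\delta_F\le w_F\le4M_j^2h$, the integrand is at most $8M_j^3$, and $x$ lies in the ball of radius $4M_j^2h$ about $Y_j$. Because $\mathcal C_j$ is convex, the area of its boundary inside that ball is at most the area of the ball's sphere. This region therefore contributes at most a constant times $h^d\sum_jM_j^{2d+3}$, which has bounded expectation. ∎

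### B.2 Proof of Theorem 5

Fix a unit vector $e$, and let $\varepsilon=c_0\epsilon_n$ with $0<c_0\le1$. We show that $I$ and $I+\varepsilon ee^{\mathrm T}$ produce the same matching with probability at least $2/3$.

Put $X_i'=X_i-\varepsilon\langle V_i,e\rangle e$. For every permutation $\sigma'$,
$$\sum_iX_i^{\mathrm T}(I+\varepsilon ee^{\mathrm T})Y_{\sigma'(i)}=\sum_i\langle X_i',Y_{\sigma'(i)}\rangle+\varepsilon\sum_i\langle Y_{\sigma(i)},e\rangle\langle Y_{\sigma'(i)},e\rangle .$$
By the Cauchy–Schwarz inequality, the last sum is maximized at $\sigma'=\sigma$. It thus suffices to show that $\sigma$ remains optimal for the surplus $\langle x,y\rangle$ when every $X_i$ is moved to $X_i'$.

*Moving one point.* Let $\mathcal B_i$ be the set of samples for which $\|X_i\|$ and $\|Y_{\sigma(i)}\|$ are at most $\log n$ and moving $X_i$ alone to $X_i'$ destroys the optimality of $\sigma$. On $\mathcal B_1$, the segment $[X_1,X_1']$ meets a facet $F$ of the cell of $X_1$ at a point $x$. For large $n$,
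$$\|x-X_1\|\le\varepsilon\|V_1\|\le2\varepsilon\,w_F(x).$$
Also $\|x-X_1\|\le2\varepsilon\log n$, so $\gamma(X_1)\le2\gamma(x)$. Integrating over $X_1$ along lines parallel to $e$ bounds the conditional probability of $\mathcal B_1$ by $8\varepsilon S$. By symmetry, Lemma B.1 and (B.1),
$$\mathbb P(\mathcal B_i)\lesssim c_0/n.\tag{B.4}$$

*Moving all points.* Let $\mathcal E$ be the event that all sample points have norm at most $\log n$ and $\sum_i(\|X_i\|^2+\|Y_i\|^2)\le4n\operatorname{tr}\Sigma$. Its probability tends to one. Put
$$X^{(i)}=(X_1',\dots,X_i',X_{i+1},\dots,X_n).$$
Let $\mathcal E_i\subset\mathcal E$ be the event that $i$ is the first index for which $\sigma$ is not optimal for $X^{(i)}$. On $\mathcal E_i$ we have $(X^{(i-1)},Y)\in\mathcal B_i$, apart from a null set.

Fix $Y$. On each set where $\sigma$ is constant, the map $X\mapsto X^{(i-1)}$ is affine with determinant $(1+\varepsilon)^{i-1}\ge1$. On $\mathcal E_i$ the image still has optimal matching $\sigma$, so the images for different $\sigma$ overlap only in null sets. On $\mathcal E$, the product Gaussian density at $X$ is at most $\exp(C\varepsilon n)\le\exp(C)$ times its value at $X^{(i-1)}$.

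A change of variables gives $\mathbb P(\mathcal E_i)\lesssim\mathbb P(\mathcal B_i)$, with a constant independent of $c_0$. By (B.4), $\sum_i\mathbb P(\mathcal E_i)\le1/4$ when $c_0$ is small. The two matchings therefore agree with probability at least $2/3$ for large $n$.

*Conclusion.* In the original coordinates, the perturbed matrix is $A_0+\varepsilon B$ for a fixed matrix $B$ of rank one. Put $A_n=(A_0+\varepsilon B)/(1+\varepsilon B_{11})$. Since $B$ is not a multiple of the invertible matrix $A_0$, we have $\|A_n-A_0\|\asymp\epsilon_n$. When the two matchings agree, the data are identical, and any estimator is at distance at least $\|A_n-A_0\|/2$ from one of the two matrices. The two error probabilities thus sum to at least $2/3$. ∎
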